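# A short proof of the Liechti–Marché bound on overcommutation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liechti and Marché proved that the overcommutation length of a commuting pair in the Steinberg group $\mathrm{St}_2(k)$ is at most $5\ell+2$, where $\ell$ is the number of defining relations needed to show that the pair commutes. Their proof relies on a particular 3-manifold of Heegaard genus three. We give a short proof using only the defining relations and elementary commutator identities. It yields the bound $3\ell+2$, and it removes the hypothesis $\sqrt2\in k$ outside characteristic 5.

## 1. Introduction

Write ${}^fa=faf^{-1}$ and $[a,b]=aba^{-1}b^{-1}$. Let $k$ be a field, and let $F$ be the free group on the symbols $x_\alpha(t)$, where $\alpha=\pm$ and $t\in k$. For $u\in k^*$ put
$$w_\alpha(u)=x_\alpha(u)\,x_{-\alpha}(-u^{-1})\,x_\alpha(u).$$
The Steinberg group is $\mathrm{St}_2(k)=F/R$, where $R$ is the normal closure of the set $S$ of relators
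$$
\begin{aligned}
r^1_\alpha(s,t)&=x_\alpha(s+t)\,x_\alpha(s)^{-1}x_\alpha(t)^{-1} &&(s,t\in k),\\
r^2_\alpha(u,t)&={}^{w_\alpha(u)}x_\alpha(t)\cdot x_{-\alpha}(u^{-2}t) &&(u\in k^*,\ t\in k).
\end{aligned}
$$

For $g\in F$ we use three lengths. Each is the least number of factors of a given kind whose product is $g$, or $\infty$ if there is no such product:

- $l_S(g)$ counts conjugates of elements of $S\cup S^{-1}$;
- $\mathrm{cl}(g)$ counts commutators;
- $\mathrm{cl}_R(g)$ counts elements $[f,r]^{\pm1}$ with $f\in F$ and $r\in R$.

Suppose that $g_1,g_2\in F$ have commuting images $\bar g_1,\bar g_2$ in $F/R$. The *overcommutation length* of the lifts is $\mathrm{ocl}(g_1,g_2)=\mathrm{cl}_R([g_1,g_2])$, and $\mathrm{ocl}(\bar g_1,\bar g_2)$ is its minimum over all lifts. The motivation is topological: $\mathrm{ocl}(\bar g_1,\bar g_2)+1$ is the least Heegaard genus of a 3-manifold bounding the pair [LM, Theorem 1.1]. We do not use this fact.

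### Previous results

Steinberg [St, §7] proved that $\mathrm{St}_2(k)$ is the universal central extension of $\mathrm{SL}_2(k)$ when $|k|\ne2,3,4,9$. In particular, $\mathrm{cl}_R$ is then finite on $R\cap[F,F]$. The main theorem of Liechti and Marché makes this quantitative.

**Theorem** ([LM, Theorem 1.3 and §5.2]). *Suppose that $k$ contains $\frac16$ and $\sqrt2$. Then*
$$\mathrm{cl}_R(g)\le 5\,l_S(g)+2\,\mathrm{cl}(g)\qquad\text{for all } g\in R\cap[F,F].$$
*In particular, $\mathrm{ocl}(g_1,g_2)\le 5\,l_S([g_1,g_2])+2$ whenever $[g_1,g_2]\in R$.*

I know of no other proof, and of no better bound, in the literature.

### The result

**Theorem A.** *Suppose that there is an integer $n\ge2$ whose image in $k$ is a square different from $0,1,-1$. Then*
$$\mathrm{cl}_R(g)\le 3\,l_S(g)+2\,\mathrm{cl}(g)\qquad\text{for all } g\in R\cap[F,F].$$
*If $g_1,g_2\in F$ and $[g_1,g_2]\in R$, then*
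$$\mathrm{ocl}(g_1,g_2)\le 3\,l_S([g_1,g_2])+2
\qquad\text{and}\qquad
\mathrm{ocl}(\bar g_1,\bar g_2)\le 3\,l_S([g_1,g_2]).$$

Under the hypotheses of Liechti and Marché we may take $n=2$, so Theorem A contains their theorem. In every field of characteristic other than $2,3,5$ we may take $n=4$. By Hopf's formula $H_2(F/R,\mathbb Z)=(R\cap[F,F])/[F,R]$, the first inequality also gives $H_2(\mathrm{St}_2(k),\mathbb Z)=0$. Thus the presentation is $(3,2)$-contracting in the terminology of [LM].

### What is new

The outline goes back to Steinberg: replace each generator by a commutator with a diagonal element, and check the relations. Counting the cost of this check by means of rule (2) below and an endomorphism of $F$ is due to Liechti and Marché. The work lies in bounding the cost for the two families of relators, and both bounds are simplified here.

- For $r^1$, the proof in [LM] uses a knot complement in the 0-surgery on the stevedore knot. It needs twisted homology, an Alexander module computation, a Heegaard genus bound read from a surgery diagram, and the theorem relating Heegaard genus to $\mathrm{ocl}$. Lemma 1 below replaces all of this by writing $(zd)^n(dz)^{-n}$ as a commutator in two ways.
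- For $r^2$, the proof in [LM] uses the Hall–Witt identity and quoted identities in $\mathrm{St}_2(k)$, including the centrality of Steinberg symbols. We replace each generator by a *double* commutator, which reduces the estimate to two uses of rule (2).

The proof, in Sections 2–4, uses no outside results.

## 2. Notation

Write $a\equiv b$ if $aR=bR$, and write $a\sim_j b$ if $\mathrm{cl}_R(ab^{-1})\le j$. The set of elements $[f,r]^{\pm1}$ is closed under conjugation and inversion. Hence $\sim_j$ is symmetric, and it is preserved by inversion and by multiplication on either side. Moreover, $a\sim_i b\sim_j c$ implies $a\sim_{i+j}c$.

In any group,
$$[b,aa']=[b,a]\cdot{}^a[b,a']. \tag{1}$$
Taking $a'\in R$, and then taking inverses, gives our only counting rule:
$$a_1\equiv a_2\quad\Longrightarrow\quad [b,a_1]\sim_1[b,a_2]\ \text{ and }\ [a_1,b]\sim_1[a_2,b]. \tag{2}$$

The relators $r^1$ say that $t\mapsto x_\alpha(t)R$ is a homomorphism on $(k,+)$. In particular $w_\alpha(-u)\equiv w_\alpha(u)^{-1}$. The relators $r^2_\alpha(u,t)$ and $r^2_\alpha(-u,-u^2t)$ therefore give
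$${}^{w_\alpha(u)}x_\alpha(t)\equiv x_{-\alpha}(-u^{-2}t),\qquad
{}^{w_\alpha(u)}x_{-\alpha}(t)\equiv x_{\alpha}(-u^{2}t).$$

Say that $f\in F$ has *weight* $\lambda\in k^*$ if
$${}^fx_+(t)\equiv x_+(\lambda t)\quad\text{and}\quad{}^fx_-(t)\equiv x_-(\lambda^{-1}t)\qquad\text{for all }t\in k.$$
Weights multiply, and two elements of the same weight induce the same automorphism of $F/R$. Put $w=w_+(1)$. The formulas above show that
$$w^{-1}w_+(u)\ \text{ and }\ w_-(u)\,w\ \text{ both have weight } u^{-2}. \tag{3}$$

Since $n$ is a nonzero square in $k$, we can **fix an element $h\in F$ of weight $n$**. Let
$$A=\{a\in F: a\equiv x_+(t)\text{ for some }t\in k\}.$$
This is a subgroup of $F$, and $A/R$ is abelian. For $a\in A$ we have ${}^ha\equiv a^n$. Since $n^2-1\neq0$ in $k$, every element of $A/R$ is an $(n^2-1)$-th power.

Finally, define
$$e(t)=\Big[h,\;x_+\Big(\frac{t}{(n-1)^2}\Big)\Big],\qquad y(t)=[h,e(t)].$$
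Then $e(t)\equiv x_+\big(t/(n-1)\big)$ and $y(t)\equiv x_+(t)$.

## 3. Three computations

**Lemma 1.** *For all $a,b\in A$ there is $r\in R$ such that $[a,b]\sim_2[h,r]$.*

*Proof.* For any elements $z,d$ of a group we have $dz={}^d(zd)$ and $zd={}^z(dz)$. Hence
$$\big[(zd)^nd^{-n},\,d\big]=(zd)^n(dz)^{-n}=\big[z,\,(dz)^nz^{-n}\big]. \tag{4}$$

Choose $c\in A$ with $c^{\,n^2-1}\equiv a$. Put $z={}^hc$, $d=c^{-1}bc$ and $r=[c,d]$. Since $A/R$ is abelian, we have $r\in R$ and
$$ac\equiv z^n\equiv(zd)^nd^{-n},\qquad {}^hd\equiv d^n\equiv(dz)^nz^{-n}.$$
Applying (2) at each end of (4) gives
$$[ac,d]\ \sim_1\ (zd)^n(dz)^{-n}\ \sim_1\ [z,{}^hd]={}^hr.$$
Multiply on the right by $r^{-1}$. The left side becomes $[ac,d][c,d]^{-1}=[a,{}^cd]=[a,b]$, and the right side becomes $[h,r]$. ∎

**Lemma 2.** *For all $s,t\in k$ we have $y(t)\,y(s)\sim_3 y(s+t)$.*

*Proof.* Put $m=e(t)e(s)\in A$, so that $m\equiv e(s+t)$. By (1) we have $[h,m]=y(t)\cdot{}^{e(t)}y(s)$, and therefore
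$$y(t)\,y(s)=[h,m]\cdot[e(t),y(s)^{-1}].$$
The element $m^{-1}[e(t),y(s)^{-1}]\,m$ is a commutator of two elements of $A$. Let $r\in R$ be the element that Lemma 1 provides for it. Then, by (1) and (2),
$$y(t)\,y(s)\ \sim_2\ [h,m]\cdot{}^m[h,r]=[h,mr]\ \sim_1\ [h,e(s+t)]=y(s+t).\qquad∎$$

**Lemma 3.** *If $f$ has weight $\lambda$, then ${}^fy(t)\sim_3y(\lambda t)$ for all $t\in k$.*

*Proof.* The elements $fh$ and $hf$ have the same weight, so ${}^{fh}g\equiv{}^{hf}g$ for every $g\in F$. Since $e=e(t)$ is a commutator, applying (2) to each of its two entries gives ${}^{fh}e\sim_2{}^{hf}e$. Also ${}^fe\equiv e(\lambda t)$. Hence
$${}^fy(t)={}^{fh}e\cdot{}^fe^{-1}\ \sim_2\ {}^{hf}e\cdot{}^fe^{-1}=[h,{}^fe]\ \sim_1\ [h,e(\lambda t)]=y(\lambda t).\qquad∎$$

## 4. Proof of Theorem A

Define an endomorphism $\psi$ of the free group $F$ by
$$\psi(x_+(t))=y(t),\qquad \psi(x_-(t))={}^wy(t)^{-1}.$$
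We have $y(t)\equiv x_+(t)$ and ${}^wx_+(t)\equiv x_-(t)^{-1}$. Thus $\psi(g)\equiv g$ for all $g\in F$.

Fix $s,t\in k$ and $u\in k^*$. By (3), the elements $f=w^{-1}\psi(w_+(u))$ and $f'=\psi(w_-(u))\,w$ have weight $u^{-2}$. Substituting into the relators gives
$$
\begin{aligned}
\psi(r^1_+(s,t))&=y(s+t)\,\big(y(t)\,y(s)\big)^{-1},\\
\psi(r^1_-(s,t))&={}^w\big(y(s+t)^{-1}\,y(s)\,y(t)\big),\\
\psi(r^2_+(u,t))&={}^w\big({}^fy(t)\cdot y(u^{-2}t)^{-1}\big),\\
\psi(r^2_-(u,t))&={}^{f'}y(t)^{-1}\cdot y(u^{-2}t).
\end{aligned}
$$
Each of these has $\mathrm{cl}_R\le3$: the first two by Lemma 2, and the last two by Lemma 3. Since $\mathrm{cl}_R$ is subadditive and invariant under conjugation and inversion, it follows that
$$\mathrm{cl}_R(\psi(g))\le3\,l_S(g)\qquad\text{for all }g\in R. \tag{5}$$

Now let $g\in R$ be a product of $j$ commutators $[a_i,b_i]$. By (2) we have $[a_i,b_i]\sim_2[\psi(a_i),\psi(b_i)]$, so $g\sim_{2j}\psi(g)$. Together with (5), this gives
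$$\mathrm{cl}_R(g)\le3\,l_S(g)+2\,\mathrm{cl}(g).$$
Taking $g=[g_1,g_2]$ gives the bound on $\mathrm{ocl}(g_1,g_2)$. Finally, $\psi(g_1)$ and $\psi(g_2)$ are also lifts of $\bar g_1$ and $\bar g_2$, so (5) gives
$$\mathrm{ocl}(\bar g_1,\bar g_2)\le\mathrm{cl}_R\big(\psi([g_1,g_2])\big)\le3\,l_S([g_1,g_2]).\qquad∎$$

## 5. Remarks

**The genus-three bound.** Lemma 1 also recovers the estimate for which [LM] construct their 3-manifold. In its proof, replace $a$ by the congruent element $a'=(zd)^nd^{-n}c^{-1}$. The first use of (2) becomes an equality, so $[a',b]\sim_1[h,r]$ and $\mathrm{ocl}(\bar a,\bar b)\le2$. This argument uses only that $A/R$ is abelian and $(n^2-1)$-divisible, and that $h$ acts on it as the $n$-th power map. With $n=2$ it therefore applies to any two translations in the affine groups of [LM, §4].

**The identity (4).** No novelty is claimed for the identity itself, only for its use here. That an element of a free group can be a commutator in essentially different ways goes back to Lyndon and Wicks [LW].

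## References

[LM] L. Liechti and J. Marché, *Overcommuting pairs in groups and 3-manifolds bounding them*, J. London Math. Soc. **102** (2020), no. 3, 1160–1177. Numbering follows arXiv:1903.11418.

[LW] R. C. Lyndon and M. J. Wicks, *Commutators in free groups*, Canad. Math. Bull. **24** (1981), 101–106.

[St] R. Steinberg, *Lectures on Chevalley Groups*, Yale University, 1968; reprinted as University Lecture Series 66, American Mathematical Society, 2016.
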